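\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{{(\mathrm e)}}
\newcommand{\h}{{(\mathrm h)}}
\newcommand{\cd}{{\mathrm{cd}}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Qe}{Q_{\mathrm e}}
\newcommand{\QI}{Q_{\mathrm I}}
\newcommand{\ome}{\omega_{\mathrm e}}
\newcommand{\un}{\underline}
\newcommand{\hi}{{\mathrm{high}}}
\newcommand{\lo}{{\mathrm{low}}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Transonic contact discontinuities: a short proof]
{A short proof of the stability of transonic contact discontinuities in a finitely long nozzle}
\author{Claude}
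\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Huang, Kuang, Wang and Xiang on steady Euler flows in a two-dimensional finite nozzle in which a contact discontinuity separates a subsonic layer from a supersonic one. There are three steps: (1) labelling the streamlines by their entrance height fixes the whole domain; (2) the linearized subsonic problem is a Riemann--Hilbert problem on a rectangle, which one holomorphic factor reduces to a Dirichlet problem; (3) a single contraction produces the flow. The original theorem has a compatibility hypothesis at the exit that refers to the unknown flow. We show that it amounts to one scalar condition on the data, which is necessary as well as sufficient, and we make some other necessary adjustments to the printed statement. The flow is $C^{1,\alpha}$ up to the boundary of each layer, except at one corner.
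\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is a contact discontinuity between a subsonic and a supersonic stream in a plane nozzle of finite length. The velocity $\mathbf u=(u,v)$, pressure $p$ and density $\rho$ obey the steady Euler system
\begin{equation}\label{euler}
\div(\rho\mathbf u)=0,\qquad \div(\rho\mathbf u\otimes\mathbf u)+\nabla p=0,\qquad \div(\rho\mathbf uB)=0 .
\end{equation}
The Bernoulli function $B$ and the entropy $S$ are defined by
\begin{equation}\label{BS}
B=\frac{q^2}{2}+\frac{\gamma p}{(\gamma-1)\rho},\qquad p=A_0e^{S/c_v}\rho^\gamma,\qquad q=|\mathbf u|,
\end{equation}
with fixed constants $\gamma>1$ and $A_0,c_v>0$. In a $C^1$ flow both are constant on streamlines. We write $c=\sqrt{\gamma p/\rho}$ for the sound speed, $M=q/c$ for the Mach number, $\omega=v/u$ for the flow slope and $\theta=\arctan\omega$ for the flow angle.

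Adjacent subsonic and supersonic streams were studied in the linear approximation by Tsien and Finston \cite{tf}. For the nonlinear system, contact discontinuities between two subsonic streams were constructed in infinite nozzles in \cite{bae,bp,chwx,cdy}, behind an airfoil in a semi-infinite nozzle in \cite{cyz}, and in finite nozzles in \cite{wz}. Two supersonic streams were treated in \cite{hkwx1}. The transonic case is due to Huang, Kuang, Wang and Xiang \cite{hkwx}, and we know of no other proof of their theorem.

The proof in \cite{hkwx} has four nested levels. A contraction solves a nonlinear second-order elliptic equation. The implicit function theorem then finds the slope of the interface. A second contraction handles the hyperbolic nonlinearity, and a third determines the subsonic mass flux, on which the Lagrangian domain depends.

We need only one contraction. First, we label a streamline by its height at the entrance instead of its mass flux, so that the domain and the entrance data are known from the start. Second, we keep the subsonic equations as a first-order system for $(p,\omega)$, which is a perturbation of the Cauchy--Riemann equations. The supersonic layer enters it through one oblique boundary condition, so the slope of the interface is not a separate unknown. Third, we multiply by a holomorphic function $Z$ whose argument matches the boundary conditions. This leaves a Dirichlet problem for the Laplacian, and the four corner exponents of $Z$ give existence, uniqueness and corner regularity together.

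The statement itself needs care. In \cite{hkwx} the prescribed exit slope is assumed to agree with the slope of the flow at the end of the interface, although the flow is unknown. If this is read as no restriction on the data, the theorem is false (Proposition \ref{p:nec}). We therefore construct, for all small data, a unique flow on which the hypothesis can be tested. The problem has a small solution exactly when the hypothesis holds for that flow. Remark \ref{r:compare} lists the differences from the printed statement.

The individual tools are not new. The pressure--angle system and Lagrangian coordinates are used for steady flows in \cite{serre,chen}. Meeting a solvability condition with an extra scalar unknown is familiar from transonic shocks \cite{lxy,fx}. The factor $Z$ comes from the canonical function of classical Riemann--Hilbert theory \cite{mus}, and the transport estimates follow the method of characteristics \cite{ly}. From \cite{hkwx} we take the use of Riemann invariants, the observation that the Mach number condition keeps reflected waves from returning to the interface, and the standard scheme of bounding in a strong norm while contracting in a weak one. No result of \cite{hkwx} is used.

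Section 2 states the problem and the theorem, and Section 3 reformulates them on a fixed domain. Section 4 solves the linear problems and Section 5 the nonlinear one. Section 6, which is not needed for the proof, shows that the adjustments to the statement are forced.

\section{Mathematical Problems and Main Results}

The nozzle is $\Omega=\{0<x<L,\ g_-(x)<y<g_+(x)\}$, with walls $\Gamma_\pm=\{y=g_\pm(x)\}$. The interface $\Gamma_\cd=\{y=g_\cd(x)\}$ divides it into an upper layer $\Omega^\e$ and a lower layer $\Omega^\h$. The corners of $\Omega^\e$ are
\[
O=(0,0),\quad \Pe=(L,g_\cd(L)),\quad \Qe=(L,g_+(L)),\quad \QI=(0,g_+(0)).
\]
Write $U=(u,v,p,\rho)$ and $V=(p,B,S)$. The \emph{background solution} $\un U$ has $g_\pm=\pm1$, $g_\cd=0$ and constant states $\un U^{(i)}=(\un u^{(i)},0,\un p,\un\rho^{(i)})$, $i=\mathrm e,\mathrm h$, where $\un u^{(i)},\un p,\un\rho^{(i)}>0$ and $\un M^\e<1<\un M^\h$.

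\smallskip
\noindent\textbf{Problem A.} Given $g_\pm$, $V_0^\e$, $U_0^\h$ and $\ome$, find $g_\cd\in C^1([0,L])$ with $g_\cd(0)=0$ and $g_-<g_\cd<g_+$, and $C^1$ solutions $U^{(i)}$ of \eqref{euler} in $\Omega^{(i)}$, continuous up to the boundary, such that
\begin{gather}
V^\e=V_0^\e(y),\quad U^\h=U_0^\h(y)\quad\text{at }x=0,\label{bc1}\\
\omega=g_\pm'\ \text{ on }\Gamma_\pm,\qquad \omega^\e=\omega^\h=g_\cd',\quad p^\e=p^\h\ \text{ on }\Gamma_\cd,\label{bc2}\\
\omega^\e=\ome(y)\quad\text{at }x=L.\label{bc3}
\end{gather}

The conditions on $\Gamma_\cd$ imply the Rankine--Hugoniot conditions, so $U$ is a weak solution in $\Omega$. Since $\Pe$ is unknown, we take $\ome$ to be defined on $[g_-(L),g_+(L)]$, extending it if necessary.

We use the following compatibility conditions at $O$, $(0,g_-(0))$ and $\Qe$.
\begin{itemize}
\item[(C1)] $v_0^\h(0)=0$, $p_0^\e(0)=p_0^\h(0)$ and $(p_0^\e)'(0)=0$.
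\item[(C2)] At $(0,g_-(0))$, the function $\omega-g_-'$ and its derivative along $\Gamma_-$ vanish, where $\partial_xU^\h$ is computed from $U_0^\h$ and \eqref{euler}.
\item[(C3)] $(p_0^\h)'(0)=0$ and $\ome(g_+(L))=g_+'(L)$.
\end{itemize}
The hypothesis made at $\Pe$ in \cite[Problem A]{hkwx} is
\begin{equation}\label{exit}
\ome(g_\cd(L))=\frac vu\big(L,g_\cd(L)\big).
\end{equation}
To give it a meaning before Problem A is solved, we add one unknown.

\smallskip
\noindent\textbf{Problem A$'$.} Find $(U,g_\cd)$ as in Problem A, and a number $\kappa$, with \eqref{bc3} replaced by
\[
\omega^\e=\ome(y)+\kappa\,(g_+(L)-y)\quad\text{at }x=L .
\]

A solution of Problem A$'$ satisfies \eqref{exit} if and only if $\kappa=0$. Thus the solutions of Problem A are precisely the solutions of Problem A$'$ that satisfy \eqref{exit}.

We denote by $\|\cdot\|_{m,\alpha}$ the usual H\"older norm on the closure of the domain of a function. With $d(X)=|X-\QI|$, put
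\[
|f|_*=\sup d^{1-\alpha}|f|+\sup_{X\ne X'}\min\{d(X),d(X')\}\frac{|f(X)-f(X')|}{|X-X'|^\alpha},\qquad
\|f\|_*=\|f\|_{0,\alpha}+|Df|_* .
\]
So $\|\cdot\|_*$ is equivalent to the weighted norm usually written $\|\cdot\|_{1,\alpha}^{(-\alpha,\{\QI\})}$. Finally, set
\begin{equation}\label{beta}
\beta=\frac{(\un M^\e)^2\sqrt{(\un M^\h)^2-1}}{(\un M^\h)^2\sqrt{1-(\un M^\e)^2}},\qquad
a=\frac2\pi\arctan\beta\in(0,1),\qquad \alpha_0=\min\{a,1-a\}.
\end{equation}

\begin{theorem}[Main Theorem]\label{t:main}
Let $\un M^\h>\sqrt{1+L^2/4}$ and $\alpha\in(0,\alpha_0)$. There are positive constants $\epsilon_0,\delta_0,C_0$, depending only on $\un U,L,\alpha$ and satisfying $C_0\epsilon_0\le\delta_0$, with the following property. Suppose that the data satisfy {\rm(C1)--(C3)} and
\[
\|V_0^\e-\un V^\e\|_{1,\alpha}+\|U_0^\h-\un U^\h\|_{1,\alpha}+\|\ome\|_{1,\alpha}
+\|g_+-1\|_{2,\alpha}+\|g_-+1\|_{2,\alpha}\le\epsilon\le\epsilon_0 .
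\]

{\rm(i)} Problem A$'$ has a solution, subsonic in $\Omega^\e$ and supersonic in $\Omega^\h$, with
\begin{equation}\label{mainest}
\|U^\e-\un U^\e\|_*+\|U^\h-\un U^\h\|_{1,\alpha}+\|g_\cd\|_{2,\alpha}+|\kappa|\le C_0\epsilon .
\end{equation}
It is the only solution in the class
\begin{equation}\label{class}
\|U^\e-\un U^\e\|_{0,\alpha}+\|U^\h-\un U^\h\|_{1,\alpha}+|\kappa|\le\delta_0 .
\end{equation}

{\rm(ii)} If the hypothesis \eqref{exit} holds for this flow, then Problem A has a unique solution in the class \eqref{class}, and it satisfies \eqref{mainest}. Otherwise Problem A has no solution in that class.
\end{theorem}

\begin{remark}\label{r:compare}
Theorem \ref{t:main} departs from the wording of \cite[Theorem 2.1]{hkwx} in four ways.
\begin{enumerate}
\item The hypothesis \eqref{exit} is made precise. By (ii), no other reading gives a small solution for more data.
\item Condition (C3) is not displayed in \cite{hkwx}. It follows from the conclusion there, by Proposition \ref{p:nec}(i).
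\item Our $\epsilon_0$ and $C_0$ depend on $\alpha$, as the constants in the proofs of \cite{hkwx} do. The printed statement omits this dependence, but cannot hold without it, by Proposition \ref{p:nec}(iii).
\item The assertion $U\in H^1_{\rm loc}$ has to be read in each layer, since even $\un U$ jumps.
\end{enumerate}
In the other respects Theorem \ref{t:main} is at least as strong. The subsonic norm in \cite{hkwx} has weights along the whole upper wall and exit. It is dominated by $\|\cdot\|_*$ and controls $\|\cdot\|_{0,\alpha}$, so both the estimate and the uniqueness asserted there are covered. The weighted $C^{2,\alpha}$ norm of $\ome$ used there controls $\|\ome\|_{1,\alpha}$. The assumption $(B_0^\e)'(0)=(S_0^\e)'(0)=0$ is not needed.
\end{remark}

From now on $C$ denotes constants depending only on $\un U,L,\alpha$.

\section{Mathematical Reformulation of Problem A}

\subsection{The problem in Lagrangian coordinates}
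Let $Y_0(s)=s|g_\pm(0)|$ for $0\le\pm s\le1$. Through $y=Y_0(s)$ we regard the entrance data as functions of $s$. Consider a solution of Problem A$'$ in the class \eqref{class}. In each layer there is a stream function $\psi$ with $\nabla\psi=(-\rho v,\rho u)$, and it is constant on the wall and on $\Gamma_\cd$. Define $Y$ by $\psi(x,Y(x,s))=\psi(0,Y_0(s))$. Then
\begin{equation}\label{Y}
Y_x=\omega,\qquad Y_s=\frac{j}{\rho u},\qquad\text{where } j(s)=Y_0'(s)\,(\rho u)|_{x=0}.
\end{equation}
Hence $(x,s)\mapsto(x,Y)$ maps the fixed rectangles
\[
\tilde\Omega^\e=(0,L)\times(0,1),\qquad \tilde\Omega^\h=(0,L)\times(-1,0)
\]
onto the two layers, and is close to the identity in $C^{1,\alpha}$ on each. We keep the names of the functions, corners and boundary curves.

In the new coordinates $\mathbf u\cdot\nabla=u\partial_x$ and $\partial_y=(\rho u/j)\partial_s$. Thus $B=B_0(s)$ and $S=S_0(s)$ are known, and \eqref{BS} expresses $U$ as a smooth function of $(p,\omega,B_0,S_0)$. The identity $Y_{xs}=Y_{sx}$ and the vertical momentum equation read
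\begin{equation}\label{lag}
\partial_s\omega=\partial_x\Big(\frac j{\rho u}\Big),\qquad \partial_sp=-\partial_x(jv).
\end{equation}
At $x=0$ we are given $p$ for $s>0$ and $(p,\omega)$ for $s<0$. Further, $\omega=g_\pm'$ at $s=\pm1$, and $p,\omega$ are continuous across $s=0$. The exit condition is
\begin{equation}\label{YL}
\omega(L,s)=\ome(Y_L)+\kappa\,(g_+(L)-Y_L),\qquad Y_L(s)=g_+(L)-\int_s^1\frac j{\rho u}(L,t)\,dt .
\end{equation}

Conversely, let $(p,\omega,\kappa)$ solve this problem, be close to the background in $C^{0,\alpha}$, and be $C^1$ on each closed rectangle except at $\QI$. Put $Y=Y_0+\int_0^x\omega\,dx$ and $g_\cd=Y(\cdot,0)$. The first equation of \eqref{lag} and the definition of $j$ give \eqref{Y}. Also $Y(x,\pm1)=g_\pm(x)$, and hence $Y(L,s)=Y_L(s)$ for $s\ge0$. In the variables $(x,y)$ the function $\int_0^sj$ has gradient $(-\rho v,\rho u)$, which gives conservation of mass. The second equation of \eqref{lag} is the vertical momentum equation. Finally, $\mathbf u\cdot\nabla B=\mathbf u\cdot\nabla S=0$ gives the energy equation and the momentum equation in the direction $\mathbf u$. As $u>0$, we have recovered a solution of Problem A$'$.

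\subsection{The equations in the subsonic region}
For fixed $B,S$ we have $\partial_p\rho=c^{-2}$, and so
\begin{equation}\label{thermo}
\partial_pq=-\frac1{\rho q},\qquad \partial_p\Big(\frac1{\rho q}\Big)=\frac{1-M^2}{\rho^2q^3}.
\end{equation}
In this subsection we omit the superscript $(\mathrm e)$. Let
\[
b=\sqrt{1-\un M^2},\qquad \zeta=x+ibs,\qquad \bar\partial=\partial_x+\frac ib\partial_s,\qquad
\Pi=\frac{b\,(p-\un p)}{\un\rho\,\un u^2},\qquad F=\Pi+i\omega .
\]
We identify $\tilde\Omega^\e$ with the rectangle $R=(0,L)\times(0,b)$ in the $\zeta$-plane. Then \eqref{lag} is equivalent to $\bar\partial F=\partial_xG[F]$, where
\begin{equation}\label{G}
G[F]=F-\frac{i\,jv}{\un\rho\,\un u^2}-\frac jb\Big(\frac1{\rho u}-\frac1{\rho u}\Big|_{F=0}\Big).
\end{equation}
The term evaluated at $F=0$ depends only on $s$ and does not affect the equation. The right side of \eqref{G} is a smooth function of $(F,j,B_0,S_0)$. By \eqref{thermo}, this function and its first derivatives vanish at the background, where $F=0$ and $j=\un\rho\,\un u$. Note that $j$ is itself a smooth function of $F(0,s)$, $B_0$, $S_0$ and $g_+(0)$.

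\subsection{The equations in the supersonic region}
Here $j$ is a given $C^{1,\alpha}$ function. Let $k=\sqrt{M^2-1}/(\rho q^2)$. By \eqref{thermo}, the system \eqref{lag} becomes
\[
\theta_s=\frac j{\rho q}\big(\sin\theta\,\theta_x-\rho q^2k^2\cos\theta\,p_x\big),\qquad
p_s=\frac j{\rho q}\big(\sin\theta\,p_x-\rho q^2\cos\theta\,\theta_x\big).
\]
Set $\Theta(p;B,S)=\int_{\un p}^pk(p',B,S)\,dp'$ and $z_\pm=\theta\pm\Theta(p;B_0,S_0)$. Since $k>0$, we can use $z=(z_+,z_-)$ in place of $(p,\omega)$. Adding $\pm k$ times the second equation to the first gives $(\partial_s+\mu_\pm\partial_x)z_\pm=f_\pm$, where
\begin{equation}\label{mu}
\mu_\pm[z]=\frac j{\rho q}\big(\pm\sqrt{M^2-1}\cos\theta-\sin\theta\big),\qquad
f_\pm[z]=\pm(\Theta_BB_0'+\Theta_SS_0').
\end{equation}
At the background, $z=0$ and $\pm\mu_\pm=\sqrt{(\un M^\h)^2-1}>L/2$.

\subsection{The boundary value problem for $(F,\kappa,z)$}
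From now on $\Pi$ and $\omega$ are the real and imaginary parts of $F$. Continuity of pressure and slope across $\Gamma_\cd$ is equivalent to $z_++z_-=2\arctan\omega$ together with $\omega+\beta\Pi=z_++N[F]$, where
\[
N[F]=\omega+\beta\Pi-\arctan\omega-\Theta\big(p^\e;B_0^\h(0),S_0^\h(0)\big)\quad\text{on }\Gamma_\cd .
\]
Since $\rho q^2=\gamma pM^2$, \eqref{beta} says that $\beta\Pi=\un k\,(p^\e-\un p)$. So $N$, as a function of $(F,B,S)$, also vanishes to second order at the background. For the exit condition \eqref{YL}, put
\[
E[F,\kappa]=\ome(Y_L)+\kappa\,\big(g_+(L)-Y_L-(1-s)\big).
\]
By (C3), the value of $E$ at $s=1$ is always $g_+'(L)$.

Given $\hat W=(\hat F,\hat\kappa,\hat z)$, consider the following problem for $W=(F,\kappa,z)$:
\begin{equation}\label{FP}
\left\{\begin{array}{ll}
\bar\partial F=\partial_xG[\hat F]&\text{in }R,\\[2pt]
(\partial_s+\mu_\pm[\hat z]\partial_x)z_\pm=f_\pm[\hat z]&\text{in }\tilde\Omega^\h,\\[2pt]
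\Pi=\Pi_0,\quad z=z_0&\text{at }x=0,\\[2pt]
\omega=\kappa(1-s)+E[\hat F,\hat\kappa]&\text{at }x=L,\ s\ge0,\\[2pt]
\omega=g_+'&\text{on }\Gamma_+,\\[2pt]
\omega+\beta\Pi=z_++N[\hat F],\quad z_++z_-=2\arctan\omega\quad&\text{on }\Gamma_\cd,\\[2pt]
z_++z_-=2\arctan g_-'&\text{on }\Gamma_-.
\end{array}\right.
\end{equation}
Here $\Pi_0,z_0$ are the entrance data, of size $O(\epsilon)$ in $C^{1,\alpha}$, and the first equation is understood in the sense of distributions. Problem A$'$ is the case $\hat W=W$, which we call $(\mathbf{NP})$. Define
\begin{gather*}
\|W\|_\hi=\|F\|_*+|\kappa|+\|z\|_{1,\alpha},\qquad \|W\|_\lo=\|F\|_{0,\alpha}+|\kappa|+\|z\|_{0,\alpha},\\
\mathcal B_\delta=\{W:\|F\|_{0,\alpha}+|\kappa|+\|z\|_{1,\alpha}\le\delta\}.
\end{gather*}

\begin{theorem}\label{t:lag}
Under the assumptions of Theorem \ref{t:main} there is $\delta_1>0$ such that, for all small $\epsilon$, problem $(\mathbf{NP})$ has exactly one solution in $\mathcal B_{\delta_1}$. It satisfies $\|W\|_\hi\le C\epsilon$.
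\end{theorem}

This implies Theorem \ref{t:main}. Indeed, \eqref{Y} gives $\|Y-s\|_{1,\alpha}\le C\epsilon$ on each rectangle. Such a change of variables preserves $\|\cdot\|_*$ and $\|\cdot\|_{1,\alpha}$ up to a constant. Together with $g_\cd'=\omega(\cdot,0)$, this gives \eqref{mainest}. A solution in the class \eqref{class} yields a solution $W\in\mathcal B_{C(\delta_0+\epsilon)}$ of $(\mathbf{NP})$, and $W$ determines $Y$ and the flow. This gives uniqueness for small $\delta_0$ and $\epsilon_0$. Part (ii) follows from (i), because \eqref{exit} means $\kappa=0$.

\section{The Solutions to the Linearized Problems}

\subsection{Estimates in the subsonic region}
Define a piecewise constant function $\vartheta$ on $\partial R$ by
\[
\vartheta=\frac\pi2\ \text{ on the entrance},\qquad \vartheta=\frac{\pi a}2\ \text{ on }\Gamma_\cd,\qquad \vartheta=0\ \text{ on the exit and on }\Gamma_+ .
\]
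On these parts $\Im(e^{i\vartheta}F)$ equals $\Pi$, $\cos(\pi a/2)(\omega+\beta\Pi)$ and $\omega$, respectively. Let $\chi=1-s$ on the exit and $\chi=0$ on the other sides. We study
\begin{equation}\label{RH}
\bar\partial F=\partial_xG\ \text{ in }R,\qquad \Im(e^{i\vartheta}F)=h+\kappa\chi\ \text{ on }\partial R .
\end{equation}
The datum $h$ consists of four real functions, one on each side, and its norms are taken side by side. We require only that the two functions meeting at $\Qe$ agree there.

\begin{proposition}\label{p:ell}
Let $0<\alpha<\alpha_0$. For $G,h\in C^{0,\alpha}$, problem \eqref{RH} has exactly one solution $(F,\kappa)\in C^{0,\alpha}(\overline R)\times\mathbb R$. It satisfies
\begin{align}
\|F\|_{0,\alpha}+|\kappa|&\le C\big(\|G\|_{0,\alpha}+\|h\|_{0,\alpha}\big),\label{e0}\\
\|F\|_*&\le C\big(\|G\|_{0,\alpha}+|\partial_xG|_*+\|h\|_*\big),\label{e1}
\end{align}
the latter whenever its right side is finite.
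\end{proposition}

We use two classical facts. Here $D_r$ is the disc of radius $r$ about $0$ and $D_r^+$ is its upper half.
\begin{itemize}
\item[(F1)] Convolution $\mathcal C$ with $1/(2\pi\zeta)$ satisfies $\bar\partial\,\mathcal CG=G$, and maps $C^{0,\alpha}$ functions supported in a fixed disc boundedly into $C^{1,\alpha}$ \cite[Chapter I]{vekua}. Consequently
\[
\|w\|_{C^{1,\alpha}(D_{1/2})}\le C\big(\sup\nolimits_{D_1}|w|+\|\bar\partial w\|_{C^{0,\alpha}(D_1)}\big).
\]
\item[(F2)] Let $\sigma\in\{\alpha,1+\alpha\}$. The Cauchy integral maps $C^\sigma(\mathbb R)$ functions supported in a fixed interval boundedly into $C^\sigma$ of the closed upper half-plane (Plemelj--Privalov \cite[Chapter 2]{mus}). By a cutoff and Schwarz reflection, if $\Phi$ is holomorphic in $D_1^+$ and $\Im\Phi$ is continuous up to the diameter, then
\[
\|\Phi-\Phi(i/4)\|_{C^\sigma(D_{1/2}^+)}\le C\big(\sup\nolimits_{D_1^+}|\Im\Phi|+\|\Im\Phi\|_{C^\sigma(-1,1)}\big).
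\]
\end{itemize}

\begin{lemma}\label{l:Z}
There is a function $Z$, holomorphic and nonzero in $R$ and across its open sides, with $Z=|Z|e^{i\vartheta}$ on the sides. At each corner $Q$, the function $(\zeta-Q)^{-m_Q}Z$ is holomorphic and nonzero, where
\[
m_O=1-a,\qquad m_{\Pe}=a,\qquad m_{\Qe}=0,\qquad m_{\QI}=-1 .
\]
\end{lemma}

\begin{proof}
Take $Z=e^\Lambda$, where $\Lambda$ is holomorphic and $\Im\Lambda$ is the bounded harmonic function with boundary values $\vartheta$. It extends across the sides by reflection. When $\arg(\zeta-Q)$ increases by $\pi/2$ from one side at $Q$ to the other, $\vartheta$ increases by $\pi m_Q/2$. So $\Im\Lambda-m_Q\arg(\zeta-Q)$ is bounded and takes the same constant value on both sides. Two reflections extend it to a punctured disc, and the singularity is removable. Hence $\Lambda-m_Q\log(\zeta-Q)$ is holomorphic at $Q$.
\end{proof}

\begin{lemma}\label{l:sign}
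Let $F\in C(\overline R)$ be holomorphic in $R$. If $\Im(e^{i\vartheta}F)$ is nonnegative on the exit and zero on the other sides, then $F\equiv0$.
\end{lemma}

\begin{proof}
Near $\QI$, the function $F$ is real on one side and imaginary on the other. By reflection it is holomorphic at $\QI$, and it vanishes there. Thus $\Phi=ZF$ is continuous on $\overline R$, and $\Phi(O)=\Phi(\Pe)=0$. Since $\Im\Phi=|Z|\Im(e^{i\vartheta}F)\ge0$ on the sides, $\Im\Phi\ge0$ in $R$. On $\Gamma_\cd$ we have $\Im\Phi=0$, so there $\Phi$ is real and $\partial_x\Phi=b^{-1}\partial_s\Im\Phi\ge0$. As $\Phi$ vanishes at both ends of $\Gamma_\cd$, it vanishes on $\Gamma_\cd$, and hence everywhere.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ell}]
Uniqueness follows by applying Lemma \ref{l:sign} to the difference of two solutions, with the appropriate sign. We prove existence and the two estimates together. For \eqref{e0}, let $\sigma=\alpha$ and $\mathcal X=C^{0,\alpha}$. For \eqref{e1}, let $\sigma=1+\alpha$ and let $\mathcal X$ be the space with norm $\|\cdot\|_*$. By uniqueness the two constructions give the same solution.

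\smallskip
\emph{Step 1. Reduction to $G=0$.} Extend $G$ evenly across the horizontal sides. Extend it across $x=0$ by $G(-x,s)=2G(0,s)-G(x,s)$, and likewise across $x=L$. Then $\partial_xG$ is extended evenly across every side. Multiply by a cutoff equal to $1$ near $\overline R$, and set $F_0=\partial_x\mathcal CG$. By (F1), $\bar\partial F_0=\partial_xG$ and $\|F_0\|_{0,\alpha}\le C\|G\|_{0,\alpha}$. In particular $|F_0-F_0(\QI)|\le Cd^\alpha\|G\|_{0,\alpha}$. Apply the local estimate in (F1) to $F_0-F_0(\QI)$ on discs centred in $\overline R$ whose radius is a small fixed multiple of $d$. This gives $\|F_0\|_*\le C(\|G\|_{0,\alpha}+|\partial_xG|_*)$. Subtracting $F_0$, we may assume $G=0$. The construction below is linear in $h$, and we state its bounds for $\|h\|_{\mathcal X}\le1$.

\smallskip
\emph{Step 2. Removal of the corner values.} Say that a function $w$, on $\overline R$ or on its sides, has \emph{order $\nu$ at the corner $Q$} if the functions
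\[
\zeta\mapsto t^{-\nu}w(Q+t\zeta),\qquad 1\le|\zeta|\le4,
\]
are bounded in $C^\sigma$ for $0<t\le\min\{L,b\}/8$. Orders add under multiplication. The functions $Z$ and $|Z|$ have order $m_Q$, and $1/Z$ has order $-m_Q$.

Put $\sigma_{\QI}=\alpha$, and $\sigma_Q=\sigma$ at the other corners. Then $w$ has order $\sigma_Q$ at $Q$ if and only if it belongs to $\mathcal X$ near $Q$ and its derivatives of order less than $\sigma_Q$ vanish at $Q$, with equivalent bounds. One direction is Taylor's formula. For the other, note that two points either lie in a common annulus $t\le|\zeta-Q|\le4t$, or are separated by a fixed fraction of their larger distance to $Q$.

Choose a polynomial $T(\zeta)$ of degree at most $6$, linear in $h$, such that $h-\Im(e^{i\vartheta}T)$ has order $\sigma_Q$ at every corner. This is possible by Hermite interpolation. Indeed, the two real conditions on $T(Q)$ are independent unless $m_Q$ is an even integer. That happens only at $\Qe$, where they coincide. When $\sigma_Q>1$ there are also two real conditions on $T'(Q)$, and they are independent unless $m_Q$ is an odd integer. That happens only at $\QI$, where $\sigma_Q<1$.

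\smallskip
\emph{Step 3. A Dirichlet problem.} We look for $F=T+\Phi/Z$, with $\Phi$ holomorphic and
\[
\Im\Phi=\varphi:=|Z|\big(h-\Im(e^{i\vartheta}T)\big)\quad\text{on the sides}.
\]
The function $\varphi$ has order $\nu_Q=\sigma_Q+m_Q$ at $Q$. Because $\alpha<\alpha_0$,
\[
\nu_O=\sigma+1-a,\quad \nu_{\Pe}=\sigma+a,\quad \nu_{\Qe}=\sigma\quad\text{lie in }(0,2),\qquad \nu_{\QI}=\alpha-1\in(-1,0).
\]
Let $(r,\phi)$ be polar coordinates at $Q$, with $\phi$ measured from the bisector. Since $|\phi|\le\pi/4$ and $|\nu_Q|<2$, the harmonic function $H_Q=r^{\nu_Q}\cos(\nu_Q\phi)$ is comparable to $r^{\nu_Q}$ throughout $R$.

The function $\varphi$ is continuous except at $\QI$, and $|\varphi|\le CH_{\QI}$. Cut it off within distance $1/n$ of $\QI$, and let $v_n$ be the harmonic extension. The maximum principle gives $|v_n|\le CH_{\QI}$. In polar coordinates at $\QI$ it also gives $|v_{n'}-v_n|\le Cn^{-\alpha}r^{-1}\cos\phi$ for $n'>n$. So $v_n$ converges, uniformly away from $\QI$, to a harmonic function $v_\infty$ with boundary values $\varphi$ and $|v_\infty|\le CH_{\QI}$. Comparison on quarter discs at the other corners then gives $|v_\infty|\le CH_Q$ near every $Q$.

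Let $\Phi$ be holomorphic with $\Im\Phi=v_\infty$. By (F2) and interior estimates, $\Phi$ is bounded in $C^\sigma$ away from the corners, up to an additive constant. The same estimates, rescaled at $Q$, give constants $c_t$ with
\[
\|\Phi(Q+t\,\cdot)-c_t\|_{C^\sigma}\le Ct^{\nu_Q}\quad\text{on the sector }1\le|\zeta|\le4 .
\]
In particular $|c_t-c_{2t}|\le Ct^{\nu_Q}$, and we sum these inequalities over dyadic $t$. If $\nu_Q>0$, we find that $\Phi$ has a real limit $\Phi(Q)$, and that $\Phi-\Phi(Q)$ has order $\nu_Q$. Fix the free real constant by $\Phi(O)=0$. At $\QI$, the summation shows that $\Phi$ itself has order $\nu_{\QI}$.

\smallskip
\emph{Step 4. Choice of $\kappa$.} The function $\Phi/Z$ has order $\sigma_Q$ at $O$ and at $\QI$. At $\Qe$ this is true after subtracting $\Phi(\Qe)/Z$, which is holomorphic there. At $\Pe$ it is true if the bounded linear functional
\[
\ell(h):=\Phi(\Pe)\in\mathbb R
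\]
vanishes. So, if $\ell(h)=0$, then $F=T+\Phi/Z$ satisfies $\Im(e^{i\vartheta}F)=h$ and $\|F\|_{\mathcal X}\le C\|h\|_{\mathcal X}$. By Lemma \ref{l:sign} there is no such $F$ for $h=\chi$, so $\ell(\chi)\ne0$. Take $\kappa=-\ell(h)/\ell(\chi)$ and apply the construction to $h+\kappa\chi$.
\end{proof}

\subsection{Estimates in the supersonic region}
In this subsection $C$ may also depend on a bound $K$ for the coefficients.

\begin{lemma}\label{l:tr}
Let $\mu>L/2$ on the closure of $\tilde\Omega^\h$, and let $\|\mu\|_{1,\alpha},\|\lambda\|_{0,\alpha}\le K$. Let $\Gamma$ be the union of the left and lower sides. For $f\in C^{0,\alpha}$ and $h\in C^{0,\alpha}(\Gamma)$, the problem
\[
w_s+\mu w_x+\lambda w=f,\qquad w|_\Gamma=h
\]
has a unique solution along characteristics, and $\|w\|_{0,\alpha}\le C(\|f\|_{0,\alpha}+\|h\|_{0,\alpha})$.

Suppose also that $\lambda=0$, $f_x\in C^{0,\alpha}$, $h$ is $C^{1,\alpha}$ on both sides, and $h_s+\mu h_x=f$ at their common corner. Then $\|w\|_{1,\alpha}\le C(\|f\|_{0,\alpha}+\|f_x\|_{0,\alpha}+\|h\|_{1,\alpha})$.
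\end{lemma}

\begin{proof}
Extend $\mu$ to the plane with a comparable norm and $\mu\ge L/4$. Let $\xi(t)=\xi(t;x,s)$ solve $\xi'=\mu(\xi,t)$, $\xi(s)=x$. The time $t_0(x,s)$ at which $\xi=0$ is a $C^1$ function, and the characteristic enters the rectangle at time $\tau=\max\{-1,t_0\}$. The solution is
\[
w(x,s)=h(\xi(\tau),\tau)I(\tau)+\int_\tau^sf(\xi(t),t)I(t)\,dt,\qquad
I(t)=\exp\Big(-\int_t^s\lambda(\xi(t'),t')\,dt'\Big).
\]
As $\xi$ and $\tau$ have Lipschitz constants at most $C$, the first estimate follows.

Under the additional assumptions, the formula shows that $w$ is $C^1$ off the characteristic through the corner. There, for $\tau<t_1<s$, differentiate the identity
\[
w(x,s)=w(\xi(t_1),t_1)+\int_{t_1}^sf(\xi(t),t)\,dt
\]
in $x$, using $\partial_x\xi(t)=\exp(-\int_t^s\mu_x)$, and let $t_1\downarrow\tau$. We find that $w_x$ solves the problem with $(\lambda,f)$ replaced by $(\mu_x,f_x)$. Its boundary values are $h_x$ on the lower side and $(f-h_s)/\mu$ on the left side, and these agree at the corner. By the first part, $w_x$ extends to a $C^{0,\alpha}$ function with the required bound, and so does $w_s=f-\mu w_x$. Since $w$ is continuous, $w\in C^{1,\alpha}$.
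\end{proof}

By reflection in $s$, the lemma also holds for $\mu<-L/2$, with the upper side in place of the lower. Now let $\pm\mu_\pm>L/2$ and $\|\mu_\pm\|_{1,\alpha}\le K$, and consider
\begin{equation}\label{hyp}
\begin{gathered}
(\partial_s+\mu_\pm\partial_x)z_\pm=f_\pm\ \text{ in }\tilde\Omega^\h,\qquad z=z_0\ \text{ at }x=0,\\
z_++z_-=h_-\ \text{ on }\Gamma_-,\qquad z_++z_-=h_\cd\ \text{ on }\Gamma_\cd .
\end{gathered}
\end{equation}
Call the data \emph{compatible} if, at both entrance corners, the boundary condition and its $x$-derivative hold with $z=z_0$ and $\partial_xz_\pm=(f_\pm-z_{0,\pm}')/\mu_\pm$.

\begin{proposition}\label{p:hyp}
{\rm(i)} For a $C^1$ solution of \eqref{hyp}, the trace $z_+|_{\Gamma_\cd}$ does not depend on $h_\cd$. With $A=\|f\|_{0,\alpha}+\|z_0\|_{0,\alpha}+\|h_-\|_{0,\alpha}$,
\[
\|z_+|_{\Gamma_\cd}\|_{0,\alpha}\le CA,\qquad \|z\|_{0,\alpha}\le C(A+\|h_\cd\|_{0,\alpha}).
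\]

{\rm(ii)} For compatible data there is a unique solution with
\[
\|z\|_{1,\alpha}\le C\big(\|f\|_{0,\alpha}+\|f_x\|_{0,\alpha}+\|z_0\|_{1,\alpha}+\|h_-\|_{1,\alpha}+\|h_\cd\|_{1,\alpha}\big),
\]
provided the right side is finite.
\end{proposition}

\begin{proof}
A characteristic needs a horizontal distance greater than $L/2$ to cross the layer. Followed upstream from $\Gamma_\cd$, a $\mu_+$-characteristic therefore reaches either the entrance or a point of $\Gamma_-$ with $x<L/2$. The $\mu_-$-characteristic through such a point comes from the entrance. Hence
\begin{equation}\label{dep}
z_+|_{\Gamma_\cd}\ \text{ is determined by the equations, by $z_0$, and by the condition on }\Gamma_- .
\end{equation}
Using Lemma \ref{l:tr} with the entrance data $z_0$, solve in turn for $w_-,w_+,z_-,z_+$. Each function satisfies the equation with its own sign, and the remaining boundary values are
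\[
w_-|_{\Gamma_\cd}=l,\qquad w_+|_{\Gamma_-}=h_--w_-,\qquad z_-|_{\Gamma_\cd}=h_\cd-w_+,\qquad z_+|_{\Gamma_-}=h_--z_- .
\]
By \eqref{dep}, $z_+=w_+$ on $\Gamma_\cd$, so $z$ solves \eqref{hyp}.

For (ii), let $l(x)$ be the affine function with the value and slope prescribed for $z_-$ at $O$. The corner conditions of Lemma \ref{l:tr} then hold in all four problems, and its second estimate applies. For (i), let $l$ be the constant $z_{0,-}(0)$. By \eqref{dep}, any solution has $z_+=w_+$ on $\Gamma_\cd$, so it is the one just constructed. The first estimate of Lemma \ref{l:tr} gives both bounds.
\end{proof}

\section{Existence and Uniqueness for Problem $(\mathbf{NP})$}

Throughout this section $\epsilon\le\delta$ and $\delta$ is small. The symbol $\Delta$ denotes the difference of a quantity at two arguments.

\begin{lemma}\label{l:nl}
If $\|W\|_\hi\le\delta$, then
\begin{equation}\label{n1}
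\begin{gathered}
\|G\|_{0,\alpha}+|\partial_xG|_*+\|N\|_{1,\alpha}\le C\delta^2,\qquad \|E\|_{1,\alpha}\le C(\epsilon+\delta^2),\\
\|f\|_{0,\alpha}+\|f_x\|_{0,\alpha}\le C\epsilon .
\end{gathered}
\end{equation}
On $\mathcal B_\delta$ we have $\pm\mu_\pm>L/2$, $\|\mu_\pm\|_{1,\alpha}\le C$, and
\begin{equation}\label{n2}
\|\Delta(G,N,E,f)\|_{0,\alpha}\le C\delta\|\Delta W\|_\lo,\qquad \|\Delta\mu_\pm\|_{0,\alpha}\le C\|\Delta W\|_\lo .
\end{equation}
\end{lemma}

\begin{proof}
The space $C^{0,\alpha}$ is an algebra, and $|w_1w_2|_*\le C\|w_1\|_{0,\alpha}|w_2|_*$. The terms $G$ and $N$ are smooth functions vanishing to second order at the background. Their arguments, including $j$, are within $C\delta$ of the background in $C^{0,\alpha}$ and are Lipschitz functions of $F$ in that norm. Their first derivatives with respect to these arguments are therefore $O(\delta)$ in $C^{0,\alpha}$. Since $j,B_0,S_0$ do not depend on $x$, we have $\partial_xG=(D_FG)\partial_xF$, and likewise for $N$. This gives the bounds for $G$ and $N$. Those for $f$ and $\mu$ follow from \eqref{mu}, because $\|(B_0',S_0')\|_{0,\alpha}\le C\epsilon$ and $\pm\mu_\pm>L/2$ at the background.

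By \eqref{YL}, $\|Y_L-s\|_{1,\alpha}\le C\delta$ and $\|\Delta Y_L\|_{1,\alpha}\le C\|\Delta F\|_{0,\alpha}$, and $Y_L$ takes values in $[g_-(L),g_+(L)]$. The bounds for $E$ follow from these and from
\[
\ome(Y_L^1)-\ome(Y_L^2)=(Y_L^1-Y_L^2)\int_0^1\ome'\big(tY_L^1+(1-t)Y_L^2\big)\,dt,
\]
in which the integral is $O(\epsilon)$ in $C^{0,\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lag}]
\emph{Step 1. The iteration map.} Let
\[
\mathcal K_\delta=\big\{W:\ \|W\|_\hi\le\delta,\quad z|_{x=0}=z_0,\quad F(O)=\Pi_0(0),\quad \omega_x(O)=0\big\}.
\]
By the Arzel\`a--Ascoli theorem, $\mathcal K_\delta$ is complete for $\|\cdot\|_\lo$. It contains $(\Pi_0(0),0,z_0)$ if $\delta\ge C\epsilon$. Given $\hat W\in\mathcal K_\delta$, we solve \eqref{FP}.

Consider \eqref{hyp} with $\mu_\pm[\hat z]$, $f_\pm[\hat z]$ and $h_-=2\arctan g_-'$. Since $\hat z=z_0$ at the entrance, compatibility at the lower corner is (C2). At $O$, conditions (C1) and (C3) give
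\[
z_{0,+}+z_{0,-}=0,\qquad \mu_-=-\mu_+,\qquad f_\pm-z_{0,\pm}'=-\theta_0'\mp k\,(p_0^\h)'=-\theta_0' .
\]
So compatibility at $O$ means $h_\cd(0)=h_\cd'(0)=0$.

First apply Proposition \ref{p:hyp}(ii) with $h_\cd=0$. This gives a trace $z_+|_{\Gamma_\cd}$ of size $O(\epsilon)$ in $C^{1,\alpha}$. With this trace, Proposition \ref{p:ell} gives $(F,\kappa)$; the data agree at $\Qe$ because $E=g_+'(L)$ there.

We check the conditions at $O$. Since $\hat F(O)=\Pi_0(0)$, (C1) gives $z_++N[\hat F]=\beta\Pi_0(0)$ at $O$. As $\Pi(O)=\Pi_0(0)$, it follows that $\omega(O)=0$. By \eqref{G}, the imaginary part of the equation for $F$ is
\[
\omega_x+b^{-1}\Pi_s=\partial_x\Big[\hat\omega\Big(1-\frac{\hat\jmath\,\hat u}{\un\rho^\e(\un u^\e)^2}\Big)\Big].
\]
At $O$ we have $\hat\omega=\hat\omega_x=0$ and $\Pi_s=\Pi_0'(0)=0$. Hence $\omega_x(O)=0$.

We may therefore apply Proposition \ref{p:hyp}(ii) again, with $h_\cd=2\arctan\omega$, to obtain $z$. By part (i) the trace of $z_+$ is unchanged, so $\mathcal J\hat W:=(F,\kappa,z)$ solves \eqref{FP}. The two propositions and \eqref{n1} give
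\[
\|\mathcal J\hat W\|_\hi\le C_1(\epsilon+\delta^2).
\]
Take $\delta=2C_1\epsilon$, with $C_1\ge1$ so large that $\mathcal K_\delta$ is nonempty. For small $\epsilon$, the map $\mathcal J$ sends $\mathcal K_\delta$ into itself.

\smallskip
\emph{Step 2. Contraction.} Let $\delta\ge\epsilon$ be any small number. For $n=1,2$, let $W^n\in\mathcal B_\delta$ solve \eqref{FP} with $\hat W^n\in\mathcal B_\delta$, and put $\eta=\|\Delta\hat W\|_\lo$. Then $\Delta z=z^1-z^2$ solves \eqref{hyp} with coefficients $\mu_\pm[\hat z^1]$, with zero data at the entrance and on $\Gamma_-$, and with $h_\cd=2\Delta\arctan\omega$. The right sides are
\[
\Delta f_\pm-(\Delta\mu_\pm)\,\partial_xz_\pm^2,
\]
and by \eqref{n2} their $C^{0,\alpha}$ norms are at most $C\delta\eta$. Proposition \ref{p:hyp}(i), then \eqref{e0} with \eqref{n2}, and then Proposition \ref{p:hyp}(i) again give, in this order,
\[
\|\Delta z_+|_{\Gamma_\cd}\|_{0,\alpha}\le C\delta\eta,\qquad
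\|\Delta F\|_{0,\alpha}+|\Delta\kappa|\le C\delta\eta,\qquad
\|\Delta z\|_{0,\alpha}\le C\delta\eta .
\]
Thus $\|\Delta W\|_\lo\le\frac12\|\Delta\hat W\|_\lo$ for a suitable $\delta=\delta_1$ independent of $\epsilon$. If $2C_1\epsilon\le\delta_1$, then $\mathcal J$ is a contraction of $\mathcal K_{2C_1\epsilon}$, and its fixed point solves $(\mathbf{NP})$. Taking $\hat W^n=W^n$ in the same inequality gives uniqueness in $\mathcal B_{\delta_1}$. This proves Theorem \ref{t:lag}, and with it Theorem \ref{t:main}.
\end{proof}

\section{Necessity of the Conditions in the Main Theorem}

\begin{proposition}\label{p:nec}
{\rm(i)} Suppose that {\rm(C1)} holds and that Problem A has a solution with $u>0$ which is $C^1$ up to $O$ in both layers. Then {\rm(C3)} holds.

{\rm(ii)} Take the background walls and entrance data, and $\ome=t\chi_0$, where $\chi_0\in C_c^\infty(0,1)$ is nonnegative and not identically zero. For small $t>0$, Problem A has no solution in the class \eqref{class}.

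{\rm(iii)} The constant $C_0$ cannot be chosen independent of $\alpha\in(0,\alpha_0)$. This remains true if \eqref{mainest} is required only for solutions of Problem A, and only near the middle of the subsonic entrance.
\end{proposition}

The data in (ii) agree with the background near every corner. So \eqref{exit} cannot be replaced by local conditions on the data.

\begin{proof}
(i) Continuity of $\omega$ at $\Qe$ gives $\ome(g_+(L))=g_+'(L)$. At $O$ the interface is horizontal, so $\omega_x$ has the same value on both sides. Since $v=0$ there, the vertical momentum equation reads $p_y=-\rho u^2\omega_x$ on each side. Thus $(p_0^\e)'(0)=0$ forces $(p_0^\h)'(0)=0$.

(ii) Let $W$ be the solution given by Theorem \ref{t:lag}. Here $f$, $z_0$ and $h_-$ vanish, so $z_+=0$ on $\Gamma_\cd$ by Proposition \ref{p:hyp}(i). Moreover $G$, $N$ and $E-t\chi_0(s)$ are $O(t^2)$ in $C^{0,\alpha}$. By \eqref{e0}, $(F,\kappa)/t$ converges as $t\to0$ to the solution $(F_1,\kappa_1)$ of \eqref{RH} with $G=0$, $h=\chi_0$ on the exit and $h=0$ elsewhere. Lemma \ref{l:sign} excludes $\kappa_1=0$. So $\kappa\ne0$ for small $t$, and Theorem \ref{t:main}(ii) applies.

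(iii) Take background data except for $\Pi_0=t\varphi$, where $\varphi\in C_c^\infty(\frac13,\frac23)$, and apply Theorem \ref{t:main} with the fixed exponent $\alpha_0/2$. The resulting flow solves Problem A for the exit slope $\kappa(1-y)$. As in (ii), $(F,\kappa)/t$ converges to a solution $(F_1,\kappa_1)$ of \eqref{RH}, now with $h=\varphi$ on the entrance, and $\sup|F_1|+|\kappa_1|\le C\|\varphi\|_{C^1}$.

Suppose that $C_0$ were independent of $\alpha$. For each $\alpha<\alpha_0/2$ and all small $t$, uniqueness and \eqref{mainest} would bound $|\partial_s\omega(0,s)|$ near $s=\frac12$ by $C(t\|\varphi\|_{1,\alpha}+|\kappa|)$, with $C$ independent of $\alpha$. Letting $t\to0$ and then $\alpha\to0$, we would get
\[
|\partial_s\Im F_1(0,\tfrac12)|\le C\|\varphi\|_{C^1}.
\]
Subtract from $F_1$ the Schwarz integral of $\varphi$ in the half-plane $x>0$, and reflect the difference across the entrance. This shows that $\partial_s\Im F_1(0,\frac12)$ equals, up to sign and an error $O(\|\varphi\|_{C^1})$, the Hilbert transform of $\varphi'$ at $\frac12$. That transform is unbounded as $\varphi'$ runs through bounded smooth approximations of a function with a jump at $\frac12$, a contradiction.
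\end{proof}

\end{document}
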